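# Sharp regularity of the Brascamp–Lieb constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact regularity of the Brascamp–Lieb constant on its finiteness set, as a function of the linear maps. For every choice of dimensions and exponents, it is either real-analytic or locally Hölder of order exactly $2/r$. Here $r\in\{2,\dots,n\}$ is the length of a longest cycle in certain explicit directed graphs. The exponent $2/n$ always holds, uniformly in the Lebesgue exponents, and is optimal in every dimension $n\ge2$. Nevertheless, at every datum the constant increases at most linearly under perturbation, and it is differentiable at every extremisable datum. We also find the optimal exponent in the effective form of Lieb's theorem.

## 1. Introduction

Let $n\ge2$, let $L=(L_j)_{j=1}^m$ be linear surjections $L_j:\mathbb R^n\to\mathbb R^{n_j}$, and let $p\in(0,1]^m$. For a positive semidefinite $G$, let $\mathrm{BL}_G(L,p)$ be the best constant in
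$$\int_{\mathbb R^n}e^{-\pi\langle Gx,x\rangle}\prod_j f_j(L_jx)^{p_j}\,dx\le C\prod_j\Big(\int f_j\Big)^{p_j},\qquad f_j\ge0 .$$
The Brascamp–Lieb constant is $\mathrm{BL}=\mathrm{BL}_0$. Its finiteness set is $\mathcal F(p)=\{L:\mathrm{BL}(L,p)<\infty\}$.

### Standard facts

We use the following results.

**(A)** (Lieb [L].) With the infimum over positive definite $A_j$,
$$-2\log \mathrm{BL}_G(L,p)=\inf_{A}\Big\{\log\det\Big(G+\sum_jp_jL_j^*A_jL_j\Big)-\sum_jp_j\log\det A_j\Big\}.\tag{1}$$

**(B)** [BCCT] $L\in\mathcal F(p)$ if and only if $\dim V\le\sum_jp_j\dim L_jV$ for all subspaces $V$, with equality for $V=\mathbb R^n$. Subspaces giving equality are *critical*. Such an $L$ is *simple* if only $0$ and $\mathbb R^n$ are critical.

**(C)** [BCCT] Call $L$ *geometric* if $L_jL_j^*=I$ for all $j$ and $\sum p_jL_j^*L_j=I$. Call $L$ and $(g_jL_jg_0^{-1})_j$ *equivalent* if the $g_i$ are invertible. Geometric data have constant $1$ (Ball, Barthe). Simple data are equivalent to geometric data. A datum is extremisable if and only if it is equivalent to a direct sum of simple data. The constant is multiplicative under direct sums.

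### Previous results

Bennett, Bez, Flock and Lee [BBFL] proved that $\mathcal F(p)$ is open and that $\mathrm{BL}(\cdot,p)$ is locally bounded on it. They also treated $\mathrm{BL}_G$. Bennett, Bez, Cowling and Flock [BBCF] proved continuity, and gave an example that is locally Lipschitz but not differentiable. Garg, Gurvits, Oliveira and Wigderson [GGOW] proved quantitative continuity at rational data.

The best general modulus of continuity that I know of is due to Bennett, Bez, Buschenhenke, Cowling and Flock [BBBCF]. They proved local Hölder continuity with an unspecified exponent depending on $p$ and the dimensions. They deduced it from the existence of $\eta$-near-extremisers in (1), for $G=0$, with $\|A_j^{\pm1}\|\le\eta^{-N}$ for some $N$. Bez, Gauvan and Tsuji [BGT] extended both statements to operator capacity.

At simple data the constant is differentiable, and indeed analytic (Valdimarsson [V]; see also [BBFL]). For rational $p$ it is semialgebraic (Chindris and Derksen [CD]). Explicit upper bounds for it are given by Bénard and He [BH].

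### New results

Put $\omega(t)=t\log(e+1/t)$.

**Theorem 1 (the universal modulus).** Fix $L^0$ and $G$. There are $\delta,C>0$, depending only on $L^0$ and $G$, with the following property. If $\mathrm{BL}_G(L^0,p)$ and $\mathrm{BL}_G(L^0,p')$ are finite, and $L,L'$ are within $\delta$ of $L^0$, then
$$|\log\mathrm{BL}_G(L,p)-\log\mathrm{BL}_G(L',p')|\le C\big(\|L-L'\|^{2/n}+\omega(|p-p'|)\big).$$
For every $n\ge2$ the exponent $2/n$ is optimal, already for $G=0$.

Optimality comes from an exact formula. Let $L^t$ consist of the $2n$ linear forms $x_a\pm t_ax_{a+1}$, $a\in\mathbb Z/n\mathbb Z$, and let all $p_j=\frac12$. Then
$$\mathrm{BL}(L^t,p)=\big(1+|t_1\cdots t_n|^{2/n}\big)^{-n/2}.\tag{2}$$
In particular, the constant need not be locally Lipschitz when $n\ge3$. However, the *upper* bound in the main theorem of [BBFL] always holds with a Lipschitz rate.

**Theorem 2 (analytic majorant).** For every $L^0\in\mathcal F(p)$ there is a real-analytic function $\Theta$ near $L^0$ such that $\mathrm{BL}(L,p)\le\Theta(L)$, with equality at $L^0$. In particular, near $L^0$,
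$$\mathrm{BL}(L,p)\le(1+C\|L-L^0\|)\,\mathrm{BL}(L^0,p).$$
If $L^0$ is extremisable, one can also arrange that $\mathrm{BL}(L,p)=\Theta(L)+O(\|L-L^0\|^2)$. So the constant is differentiable at every extremisable datum.

To state the exact regularity, let $L\in\mathcal F(p)$ and choose a maximal chain $0=V_0\subsetneq\dots\subsetneq V_\ell=\mathbb R^n$ of critical subspaces. Put
$$H^a=V_a/V_{a-1},\qquad H^a_j=L_jV_a/L_jV_{a-1}.$$
By (B) and maximality, the induced maps $S^a_j:H^a\to H_j^a$ form a simple datum $S^a$. Some $H_j^a$ may be zero. Define
$$d_{ab}:\operatorname{Hom}(H^b,H^a)\oplus\bigoplus_j\operatorname{Hom}(H_j^b,H_j^a)\to\bigoplus_j\operatorname{Hom}(H^b,H^a_j),\qquad d_{ab}\xi=(\xi_jS_j^b-S_j^a\xi_0)_j .$$
Let $\Gamma(L)$ be the directed graph on $\{1,\dots,\ell\}$ with an arrow $a\to b$ whenever $a\ne b$ and $d_{ab}$ is not surjective. In the language of quivers, the latter means $\operatorname{Ext}^1(S^b,S^a)\ne0$.

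By the Jordan–Hölder theorem for semistable representations [K, CD], the $S^a$ are independent of the chain, up to order and equivalence. So $\Gamma(L)$ is well defined. Let $r(L)$ be the greatest length of a directed cycle in $\Gamma(L)$ without repeated vertices, with $r(L)=0$ if there is none. Note that $r(L)\le\ell\le n$.

**Theorem 3 (exact regularity).** Let $L^0\in\mathcal F(p)$ and $r=r(L^0)$.

1. If $r=0$, then $\mathrm{BL}(\cdot,p)$ is real-analytic near $L^0$.
2. If $r\ge2$, it is Hölder of order $2/r$ on a neighbourhood of $L^0$.
3. If $r\ge2$ and $L^0$ is extremisable, every neighbourhood of $L^0$ contains a line segment $L(\tau)$, $|\tau|\le\tau_0$, on which
$$\mathrm{BL}(L(\tau),p)\le \mathrm{BL}(L(0),p)-c|\tau|^{2/r}\quad\text{for some }c>0.$$

Moreover, let $r_*=\max_{L\in\mathcal F(p)}r(L)$. If $r_*=0$, the constant is analytic on $\mathcal F(p)$. Otherwise it is not everywhere differentiable, and its optimal local Hölder exponent on $\mathcal F(p)$ is exactly $2/r_*$.

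Optimality of $2/r$ at an individual non-extremisable datum is not claimed. In rank one, the answer is arithmetic.

**Corollary 4.** Suppose all $n_j=1$, all $p_j\in(0,1)$, and $\sum p_j=n$. Let $k$ be the largest number of parts in a partition of $\{1,\dots,m\}$ into sets $J$ with $\sum_{j\in J}p_j\in\mathbb Z$. The constant is analytic on $\mathcal F(p)$ if $k=1$. Otherwise its optimal exponent is $2/k$. For equal exponents $p_j=n/m$, one has $k=\gcd(n,m)$.

The proof of Theorem 1 also sharpens two further results of [BBBCF] and [BGT].

**Corollary 5 (sharp effective Lieb theorem).** Let $G=0$ and $L^0\in\mathcal F(p)$. For all $L$ near $L^0$ and $0<\eta<1$, the infimum in (1) is achieved to within $\eta$ by matrices with $\|A_j^{\pm1}\|\le C\eta^{-(n-1)/2}$. The exponent is optimal for every $n\ge2$.

**Corollary 6.** For completely positive $T:\mathbb C^{n\times n}\to\mathbb C^{d\times d}$, let
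$$\operatorname{cap}T=\inf_{X>0}\det T(X)/(\det X)^{d/n}.$$
Then $\operatorname{cap}$ is Hölder of order $1/n$ on bounded sets. This is optimal when $d=n$.

### Sources of the methods

Compactness of the set of orthonormal bases is used as in [BBFL]. Reducing to a commutative problem by diagonalisation goes back to Gurvits [G] and [BBCF]; see [KLLR] for a reduction to matrix capacity. Section 4 adapts the ideas of minimal vectors [KN, K], slices [Lu] and local quivers [LP], and proves the versions needed here. The sharp exponents come from two cycle estimates, Lemma 7 and Step 4 of Section 5.

## 2. An estimate for matrix scaling

Let $w$ be a nonnegative $R\times n$ matrix. Let $q_u,c_v>0$ satisfy $\sum q_u=\sum c_v$. Assume that all $q_u\le1$ or all $c_v\le1$. A *coupling* is a nonnegative matrix with row sums $q_u$ and column sums $c_v$. Its entries are at most $1$. Define
$$F(w)=\inf_{x\in\mathbb R^n,\ y\in\mathbb R^R}\Big\{\sum_{u,v}w_{uv}e^{y_u-x_v}-\sum_uq_uy_u+\sum_vc_vx_v\Big\}.\tag{3}$$
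A row with $q_u=0$ may also be allowed, since letting $y_u\to-\infty$ deletes it. We record three elementary facts.

**(a)** *If $F(w)>-\infty$, some coupling is supported in $\{w>0\}$.*

Let $Z$ be a set of columns, and let $Z'$ be the set of rows having a positive entry in one of them. Take $x=-\tau1_Z$ and $y=-\tau1_{Z'}$, and let $\tau\to\infty$. The first sum in (3) stays bounded, so $\sum_Zc_v\le\sum_{Z'}q_u$. The weighted form of Hall's theorem (max-flow min-cut) gives the coupling.

**(b)** *If all $w_{uv}>0$, the infimum is attained. At a minimiser, $\pi_{uv}=w_{uv}e^{y_u-x_v}$ is a coupling. Moreover $F$ is smooth, with $\partial F/\partial w_{uv}=\pi_{uv}/w_{uv}$.*

Indeed, for any strictly positive coupling $\sigma$, the objective equals $\sum_{u,v}\big(w_{uv}e^{y_u-x_v}-\sigma_{uv}(y_u-x_v)\big)$. Modulo adding a common constant to all variables, this is coercive with positive definite Hessian. The assertions follow from stationarity and the implicit function theorem.

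**(c)** *If $w^\varepsilon_{uv}=\max(w_{uv},\varepsilon)$, then $F(w^\varepsilon)\downarrow F(w)$ as $\varepsilon\downarrow0$.* This is an interchange of two infima.

**Lemma 7.** Suppose $0<w\le K$ entrywise, and let $\pi$ be as in (b). Let $\sigma$ be any coupling, and suppose $\sigma_{uv}=0$. Then there are distinct positions $e_1,\dots,e_k$ in the support of $\sigma$, with $1\le k\le n$, such that
$$\Big(\frac{\pi_{uv}}{Rn}\Big)^k\le\frac{K^{k-1}w_{uv}}{w_{e_1}\cdots w_{e_k}}.$$

*Proof.* Regard positions as edges of the complete bipartite graph on rows and columns. Orient an edge from row to column if $\pi>\sigma$ there, and from column to row if $\pi<\sigma$.

The two couplings have equal marginals, so $|\pi-\sigma|$ is a circulation. It is therefore a sum of at most $Rn$ constant flows on simple directed cycles: repeatedly subtract the largest possible flow from a cycle, which removes at least one edge. Some cycle through $uv$ thus carries flow at least $\pi_{uv}/(Rn)$.

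This cycle visits $k\le n$ columns. It has a set $C_+$ of $k$ row-to-column edges, which includes $uv$ and on which $\pi\ge\pi_{uv}/(Rn)$. It has a set $C_-$ of $k$ column-to-row edges, on which $\sigma>0$. Each vertex of the cycle meets one edge of each set. Since $\pi_{uv}/w_{uv}=e^{y_u-x_v}$ at every position,
$$\frac{(\pi_{uv}/(Rn))^k}{K^{k-1}w_{uv}}\le\prod_{e\in C_+}\frac{\pi_e}{w_e}=\prod_{e\in C_-}\frac{\pi_e}{w_e}\le\prod_{e\in C_-}\frac1{w_e}.\qquad\square$$

**Proposition 8.** Let $\sigma$ be a coupling and $0<\kappa\le K$. Let $W$ be the set of matrices with $0\le w\le K$ everywhere and $w\ge\kappa$ on the support of $\sigma$. Then $F$ is finite on $W$, and for $w,w'\in W$,
$$|F(w)-F(w')|\le Rn^2\frac K\kappa\sum_{u,v}\big|(w_{uv}/K)^{1/n}-(w'_{uv}/K)^{1/n}\big|.\tag{4}$$

*Proof.* For strictly positive $w\in W$ we have
$$\pi_{uv}\le Rn\,(K/\kappa)\,(w_{uv}/K)^{1/n}.\tag{5}$$
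If $\sigma_{uv}>0$, this holds because the right side is at least $1$. Otherwise Lemma 7 gives it with exponent $1/k\ge1/n$, which is stronger.

Now integrate $\partial F/\partial w_{uv}=\pi_{uv}/w_{uv}$ one coordinate at a time. This proves (4) for positive matrices, and (c) gives the general case. $\square$

## 3. Proofs of Theorem 1 and Corollaries 5 and 6

### Reduction to matrices

For a positive semidefinite $n\times n$ matrix $M$,
$$\log\det M=\inf_{X>0}\{\operatorname{tr}(MX)-\log\det X-n\}.\tag{6}$$
Insert this in (1). Diagonalise $X$ in an orthonormal basis $(e_v)$, with eigenvalues $e^{-x_v}$. Diagonalise $p_jA_j$ in an orthonormal basis $(e_{j,i})$, with eigenvalues $e^{y_{j,i}}$.

Write $\mathbf e$ for this collection of bases. Define a matrix $w=w(L,\mathbf e)$ with $R=1+\sum n_j$ rows, and marginals, by
$$w_{(j,i),v}=\langle L_je_v,e_{j,i}\rangle^2,\qquad w_{0,v}=\langle Ge_v,e_v\rangle,$$
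$$q_{(j,i)}=p_j,\qquad q_0=n-\sum_jp_jn_j,\qquad c_v=1.$$
Write $F_p$ for the function (3) with these marginals. We may normalise $y_0=0$ in (3), so
$$-2\log\mathrm{BL}_G(L,p)=\sum_jn_jp_j\log p_j-n+\inf_{\mathbf e}F_p(w(L,\mathbf e)).\tag{7}$$
If $\mathrm{BL}_G(L^0,p)<\infty$, then $q_0\ge0$, as otherwise $y_0\to-\infty$ gives $F_p=-\infty$.

### Dependence on $L$

For each $\mathbf e'$, the entries of $w$ that are positive at $(L^0,\mathbf e')$ are bounded away from zero near that point. The set of bases is compact. Hence there are $\delta,\kappa,K>0$, independent of $p$, with this property: if $\|L-L^0\|<\delta$ and $\mathbf e$ is arbitrary, then $w(L,\mathbf e)\le K$, and $w(L,\mathbf e)\ge\kappa$ on the support of $w(L^0,\mathbf e')$ for some $\mathbf e'$ depending only on $\mathbf e$.

If $\mathrm{BL}_G(L^0,p)<\infty$, that support carries a coupling, by (7) and (a). So Proposition 8 applies to $w(L,\mathbf e)$ and $w(L',\mathbf e)$, with constants independent of $\mathbf e$ and $p$. Since $\big||s|^{2/n}-|s'|^{2/n}\big|\le|s-s'|^{2/n}$,
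$$|F_p(w(L,\mathbf e))-F_p(w(L',\mathbf e))|\le C\|L-L'\|^{2/n}.$$
Taking infima in (7) proves the estimate of Theorem 1 for $p=p'$.

### Dependence on $p$

Let $w=w(L,\mathbf e)$ and $0<\varepsilon\le K$. By (4), replacing $w$ by $w^\varepsilon$ changes $F_p$ and $F_{p'}$ by at most $C\varepsilon^{1/n}$. Minimising over $y$ gives
$$F_p(w^\varepsilon)=n-\sum_uq_u\log q_u+\inf_x\Big\{\sum_uq_u\log\sum_vw^\varepsilon_{uv}e^{-x_v}+\sum_vx_v\Big\}.$$
At a minimiser, $e^{x_v}=\sum_{u:q_u>0}w^\varepsilon_{uv}e^{y_u}$. So we may restrict to $x_1=0$ and $|x_v|\le\log(K/\varepsilon)$, a set independent of $p$. The function $t\log t$ has modulus of continuity $O(\omega)$ on $[0,n]$. Therefore
$$|F_p(w)-F_{p'}(w)|\le C\big(\varepsilon^{1/n}+|p-p'|(1+\log(K/\varepsilon))+\omega(|p-p'|)\big).$$
Take $\varepsilon=K\min(1,|p-p'|)^n$ and use (7).

### Proof of (2)

Substitute $\lambda_ax_a$ for $x_a$, where $\lambda_a>0$, and divide the two forms with index $a$ by $\lambda_a$. This leaves the constant unchanged and replaces $t_a$ by $t_a\lambda_{a+1}/\lambda_a$.

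If no $t_a$ vanishes, we can thus make every $|t_a|$ equal to $s=|t_1\cdots t_n|^{1/n}$. Then $L^t/\sqrt{1+s^2}$ is geometric, which gives (2). If some $t_a$ vanishes, we can bring $t$ arbitrarily close to $0$. The datum is geometric at $t=0$, so the constant is $1$ by the continuity just proved.

Taking $t=(1,\dots,1,\tau)$ shows that $2/n$ is optimal. This completes the proof of Theorem 1. $\square$

### Proof of Corollary 5

Here $q_0=0$, and we delete row $0$. Choose $\mathbf e$ within $\eta$ of the infimum in (7). Let $(x,y)$ be a minimiser for $w^\varepsilon$, where $\varepsilon=K\eta^n$. Since $w\le w^\varepsilon$, (4) and (6) show that the corresponding $A_j$ are within $C\eta$ of the infimum in (1).

By (5), $e^{y_u-x_v}\le C\eta^{1-n}$ for all $u,v$. For each row $u'$ there is $v$ with $\pi_{u'v}\ge q_{u'}/n$, and then $e^{y_{u'}-x_v}\ge q_{u'}/(nK)$. Thus $e^{y_u-y_{u'}}\le C\eta^{1-n}$ for all $u,u'$. Multiplying the $A_j$ by a common scalar, and rescaling $\eta$, proves the bound.

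For optimality take $t=(1,\dots,1,\tau)$ in (2). Suppose that numbers $A_j\in[\Lambda^{-1},\Lambda]$ are within $\eta\le\frac12$ of the infimum at $\tau=0$. Put $M_\tau=\frac12\sum A_j(L_j^t)^*L_j^t$. Then
$$M_0\ge\Lambda^{-1}I,\qquad \tfrac12(M_\tau+M_{-\tau})\le M_0+\tau^2\Lambda e_1e_1^*,$$
where $e_1$ is the first coordinate vector. Test (1) with $A$ at $\pm\tau$, and use the concavity of $\log\det$. This gives
$$n\log(1+|\tau|^{2/n})\le\eta+\tau^2\Lambda^2.$$
For $|\tau|^{2/n}=2\eta$ the left side is at least $2\eta$. Hence $\Lambda^2\ge2^{-n}\eta^{1-n}$. $\square$

### Proof of Corollary 6

Apply (6) to $T(X)$ and diagonalise. This gives $\operatorname{cap}T=e^{-d}\inf e^{F(w)}$, the infimum being over orthonormal bases $(e_v)$ and $(f_u)$, where
$$w_{uv}=\langle T(e_ve_v^*)f_u,f_u\rangle,\qquad q_u=1,\qquad c_v=d/n.$$
By homogeneity we may assume $w\le1$.

For $w>0$ we have $F(w)=d+\sum\pi_e\log(w_e/\pi_e)\le C+\sum\sigma_e\log w_e$ for some vertex $\sigma$ of the polytope of couplings. By the integrality theorem for flows, $\sigma$ has entries in $\frac1n\mathbb Z$. So $e^{F(w)}\le CP^{1/n}$, where $P=\prod_{\sigma_e>0}w_e$.

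Also $\pi_{uv}\le dn(w_{uv}/P)^{1/n}$. This is trivial if $w_{uv}\ge P$. Otherwise $\sigma_{uv}=0$, and it follows from Lemma 7. Hence
$$0\le\partial e^{F}/\partial w_{uv}\le Cw_{uv}^{1/n-1}.$$
Integrate and use (c). Since $w$ is linear in $T$, taking the infimum over bases proves the Hölder bound.

For optimality, let $T(X)$ be diagonal with entries $X_{aa}+t_aX_{a+1,a+1}$, where $t_a\ge0$. The inequalities of Hadamard and Hölder, with their equality cases, give $\operatorname{cap}T=(1+(t_1\cdots t_n)^{1/n})^n$. $\square$

## 4. A local normal form

From now on $p$ is fixed and $\Phi(L)=-2\log\mathrm{BL}(L,p)$. By Theorem 1, $\Phi$ is continuous on the open set $\mathcal F(p)$.

Give the space $\mathcal L$ of all tuples the norm $\|L\|^2=\sum p_j\operatorname{tr}L_j^*L_j$. The group $\mathcal G=GL_n\times\prod GL_{n_j}$ acts by $g\cdot L=(g_jL_jg_0^{-1})_j$. Regard its Lie algebra $\mathfrak g$ as an algebra of operators on $\mathbb R^n\oplus\bigoplus_j\mathbb R^{n_j}$, with the trace inner product. It acts by $D_\xi L=(\xi_jL_j-L_j\xi_0)_j$, and $D_\xi^*=D_{\xi^*}$. Put
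$$\chi(g)=\sum_jp_j\log|\det g_j|-\log|\det g_0|,\qquad\chi'(\xi)=\chi(e^\xi)=\sum_jp_j\operatorname{tr}\xi_j-\operatorname{tr}\xi_0 .$$
By (1) and (6),
$$\Phi(L)=\inf_{g\in\mathcal G}\{\|g\cdot L\|^2-n-2\chi(g)\},\qquad\Phi(g\cdot L)=\Phi(L)+2\chi(g).\tag{8}$$
Directly from the definition,
$$L\text{ is geometric}\iff\langle D_\xi L,L\rangle=\chi'(\xi)\text{ for all }\xi\in\mathfrak g.\tag{9}$$

By (8), Theorems 2 and 3 are invariant under equivalence. Choose orthogonal decompositions $\mathbb R^n=\bigoplus H^a$ and $\mathbb R^{n_j}=\bigoplus H_j^a$ adapted to the chain for $L^0$. Write $L_{ab}$ for the block of $L$ in $\bigoplus_j\operatorname{Hom}(H^b,H^a_j)$. Then $L^0_{ab}=0$ for $a>b$, and $L^0_{aa}=S^a$. By (C), we may assume each $S^a$ is geometric. Then
$$S=S^1\oplus\dots\oplus S^\ell$$
is geometric and extremisable, and $\Gamma(S)=\Gamma(L^0)$. If $L^0$ is extremisable, it is equivalent to $S$, and we take $L^0=S$.

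Let $P_a\in\mathfrak g$ be the orthogonal projection onto the $a$-th summands. Identify $s\in\mathbb R^\ell$ with $\sum s_aP_a$, so that
$$(e^s\cdot L)_{ab}=e^{s_a-s_b}L_{ab}.$$
Taking $s_a=\tau a$ with $\tau$ large, we may assume that $L^0$ is as close to $S$ as we wish.

### The stabiliser and the slice

Let $\mathfrak h=\{\xi:D_\xi S=0\}$. This is an associative algebra containing the $P_a$. It is closed under adjoints, because (9) gives
$$\|D_\xi S\|^2-\|D_{\xi^*}S\|^2=\chi'([\xi^*,\xi])=0.$$
Its group of invertible elements $\mathcal H$ is the stabiliser of $S$. By (8), $\chi=0$ on $\mathcal H$. Let $\mathcal K$ be the compact group of orthogonal elements of $\mathcal H$.

**Lemma 9.** If $\zeta\in\mathfrak h$ is symmetric, each $P_a\zeta P_a$ is a multiple of $P_a$. Every $h\in\mathcal H$ has the form $k'e^sk$, with $k,k'\in\mathcal K$ and $s\in\mathbb R^\ell$.

*Proof.* The symmetric element $P_a\zeta P_a$ lies in $\mathfrak h$. So $S_j^a$ maps its eigenspaces $E_\lambda\subset H^a$ to mutually orthogonal subspaces spanning $H_j^a$. The inequalities $\dim E_\lambda\le\sum p_j\dim S_j^aE_\lambda$ therefore sum to an equality, and each $E_\lambda$ is critical. By simplicity there is only one eigenvalue on $H^a$. Surjectivity of the $S_j^a$ gives the first claim.

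By polar decomposition, $h=k_1e^\zeta$ with $k_1\in\mathcal K$ and $\zeta\in\mathfrak h$ symmetric. Put $\Delta=\sum aP_a$. Choose $\zeta'=k\zeta k^{-1}$, with $k\in\mathcal K$, to maximise $\operatorname{tr}(\zeta'\Delta)$. Then $\operatorname{tr}(\eta[\zeta',\Delta])=0$ for all skew $\eta\in\mathfrak h$. Taking $\eta=[\zeta',\Delta]$ shows that $\zeta'$ commutes with $\Delta$. So $\zeta'=\sum P_a\zeta'P_a=\sum s_aP_a$, and $h=(k_1k^{-1})e^sk$. $\square$

Put
$$N=\{D_\xi S:\xi\in\mathfrak g\}^\perp\subset\mathcal L,\qquad\mathfrak m=\mathfrak h^\perp\subset\mathfrak g.$$
The space $N$ is orthogonal to $S$. It is $\mathcal H$-invariant, since $\mathcal H$ preserves $N^\perp$ and is closed under adjoints.

The map $\xi\mapsto D_\xi S$ is the direct sum of the $d_{ab}$. So $\mathfrak m$ and $N$ are the sums of their blocks, and for $a\ne b$,
$$N_{ab}\ne0\iff a\to b\text{ is an arrow of }\Gamma(S).$$
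By the inverse function theorem, every $L$ near $S$ can be written uniquely as $e^{\xi(L)}\cdot(S+x(L))$, with $\xi(L)\in\mathfrak m$ and $x(L)\in N$ small. These coordinates are analytic in $L$. Hence
$$\Phi(L)=2\chi'(\xi(L))+\varphi(x(L)),\qquad\text{where }\varphi(x)=\Phi(S+x).\tag{10}$$
The function $\varphi$ is $\mathcal H$-invariant.

**Proposition 10.** There are $\rho\in(0,1]$ and a $\mathcal K$-invariant analytic function $\psi$ on $\{y\in N:\|y\|\le\rho\}$, with
$$\psi(0)=0,\qquad\nabla\psi(0)=0,\qquad\|\nabla^2\psi-2I\|\le1,\tag{11}$$
such that for $\|x\|\le\rho/4$,
$$\varphi(x)=\inf\{\psi(h\cdot x):h\in\mathcal H,\ \|h\cdot x\|\le\rho\}.\tag{12}$$
In particular, $\psi$ is convex, $\frac12\|y\|^2\le\psi(y)\le\frac32\|y\|^2$, and
$$\tfrac12\inf_{h\in\mathcal H}\|h\cdot x\|^2\le\varphi(x)\le\tfrac32\inf_{h\in\mathcal H}\|h\cdot x\|^2.\tag{13}$$

*Proof.* Let $\mathfrak p$ be the space of symmetric elements of $\mathfrak m$. On $\mathfrak p\times N$ define
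$$\Psi(\zeta,y)=\|e^\zeta\cdot(S+y)\|^2-n-2\chi'(\zeta).$$
We have $\|S\|^2=n$, and $y$ is orthogonal to $S$ and to $D_\zeta S$. So (9) gives
$$\Psi(\zeta,y)=\|y\|^2+2\|D_\zeta S\|^2+O\big((\|\zeta\|+\|y\|)^3\big).$$
The quadratic part is positive definite.

Consider the map $(o,\zeta,h)\mapsto oe^\zeta h\in\mathcal G$, where $o\in\mathcal G$ is orthogonal, $\zeta\in\mathfrak p$ and $h\in\mathcal H$. It is a submersion at $(1,0,1)$, because the skew elements, $\mathfrak p$ and $\mathfrak h$ span $\mathfrak g$. Choose a small open ball $B\subset\mathfrak p$ about $0$, and a small $\rho$, so that this map is a submersion at $(1,\zeta,1)$ for all $\zeta\in B$, and $\Psi$ is convex on $B\times\{\|y\|\le\rho\}$.

After shrinking $\rho$, the implicit function theorem gives an analytic minimiser $\zeta(y)\in B$ of $\Psi(\cdot,y)$, with $\zeta(y)=O(\|y\|^2)$. Set
$$\psi(y)=\min_{\zeta\in B}\Psi(\zeta,y)=\|y\|^2+O(\|y\|^3).$$
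It is $\mathcal K$-invariant, since $\Psi(k\zeta k^{-1},k\cdot y)=\Psi(\zeta,y)$. Shrink $\rho$ so that (11) holds and $S+y\in\mathcal F(p)$ for $\|y\|\le\rho$.

To prove (12), let $\Omega$ be the closure of $\{h\cdot x:\|h\cdot x\|\le\rho\}$, and let $y$ minimise $\psi$ on $\Omega$. Then $\psi(y)$ is the right side of (12). Also $\varphi(y)=\varphi(x)$, by invariance and continuity.

From $\psi(y)\le\psi(x)$ we get $\|y\|\le\sqrt3\|x\|<\rho$. So $h\cdot y\in\Omega$ for $h\in\mathcal H$ near $1$. For such $h$, and $g=oe^\zeta h$ with $\zeta\in B$,
$$\|g\cdot(S+y)\|^2-n-2\chi(g)=\Psi(\zeta,h\cdot y)\ge\psi(h\cdot y)\ge\psi(y).$$
These $g$ fill a neighbourhood of $g_*=e^{\zeta(y)}$, and equality holds at $g_*$. So $g_*$ is a local minimum of the left side. By (9), $g_*\cdot(S+y)$ is geometric. It therefore has squared norm $n$, and $\Phi$ vanishes on it. By (8), $\varphi(y)=-2\chi(g_*)=\psi(y)$. This proves (12). $\square$

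### Proof of Theorem 2

Let $\Theta(L)=\exp(-\chi'(\xi(L)))$. By (10) and (13),
$$\Theta(L)\exp\big(-\tfrac34\|x(L)\|^2\big)\le\mathrm{BL}(L,p)\le\Theta(L).$$
Since $x(S)=0$, this proves everything when $L^0=S$.

In general we must show that $\varphi(x(L^0))=0$. Let the subscript $+$ denote strictly block upper triangular parts. The map $(\xi,x)\mapsto e^\xi\cdot(S+x)$ sends $\mathfrak m_+\times N_+$ into $S+\mathcal L_+$, and this restriction has invertible derivative at the origin. Since $L^0\in S+\mathcal L_+$ is close to $S$, it follows that $x(L^0)\in N_+$.

Taking $s_a=\tau a$ with $\tau\to\infty$ gives $e^s\cdot x(L^0)\to0$. So $\varphi(x(L^0))=0$ by (13). $\square$

## 5. Proof of Theorem 3

By (10), it suffices to study $\varphi$ near $0$. Lemma 9 and (12) give
$$\varphi(x)=\inf_{k\in\mathcal K}\varphi_0(k\cdot x),\qquad\varphi_0(x)=\inf\{\psi(e^s\cdot x):s\in\mathbb R^\ell,\ \|e^s\cdot x\|\le\rho\}.\tag{14}$$

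Let $E$ be the set of arrows that lie on directed cycles. These are the arrows inside the strongly connected components of $\Gamma(S)$. Let $x'$ denote the orthogonal projection of $x\in N$ onto
$$N'=\bigoplus_aN_{aa}\oplus\bigoplus_{ab\in E}N_{ab}.$$
Choose $s^\circ\in\mathbb R^\ell$ constant on components, with $s^\circ_a<s^\circ_b$ for each arrow $a\to b$ between different components. Then
$$e^{\tau s^\circ}\cdot x\to x'\qquad(\tau\to\infty).\tag{15}$$

### Part 1

If $\ell=1$, then $e^s$ acts trivially, so $\varphi=\psi$ by (14). Thus $\Phi$ is analytic near any simple datum.

If $r=0$, then $E$ is empty. By (15), continuity and multiplicativity,
$$\varphi(x)=\varphi(x')=\sum_a\Phi(S^a+x_{aa}).$$
This is analytic near $0$.

### Part 2

The group $\mathcal K$ acts isometrically. By (14), it is enough to show that $\varphi_0$ is Hölder of order $2/r$ on the ball of radius $\rho_0=\rho/(4\ell)$.

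**Step 1: reduction to $N'$.** We claim that $\varphi_0(x)=\varphi_0(x')$.

The vector $y'$ is the average of the images of $y$ under the elements $\sum\pm P_a\in\mathcal K$ whose signs are constant on components. By convexity, $\psi(y')\le\psi(y)$. Hence $\varphi_0(x')\le\varphi_0(x)$.

Conversely, the quadratic bounds on $\psi$ let us restrict the infimum defining $\varphi_0(x')$ to $\|e^s\cdot x'\|<\rho$. For such $s$, (15) gives $\varphi_0(x)\le\psi(e^s\cdot x')$. This proves the claim. From now on $x\in N'$.

**Step 2: penalisation.** Write $t_{ab}=e^{s_a-s_b}$. For $\|x\|\le\rho_0$ and $0<\varepsilon\le2\rho_0$, define
$$Q(x,\varepsilon)=\inf\Big\{\psi(e^s\cdot x)+\varepsilon^2\sum_{e\in E}t_e^2\ :\ \|e^s\cdot x\|\le\rho\Big\}.\tag{16}$$
Then $Q(x,\varepsilon)\downarrow\varphi_0(x)$ as $\varepsilon\downarrow0$. Testing $s=0$ gives $Q<\rho^2/2$.

The objective depends on $s$ only through $(t_e)_{e\in E}$. Where it is at most $1$, every $t_e\le1/\varepsilon$. Then also $t_e\ge\varepsilon^\ell$, because $e$ lies on a cycle and the product of the $t$'s around a cycle is $1$. By compactness, the infimum is attained and $Q$ is lower semicontinuous.

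At a minimiser $s$, the vector $y=e^s\cdot x$ satisfies $\|y\|<\rho$. So $s$ remains admissible for nearby $x$, and $Q$ is continuous.

Fix such a minimiser, and put
$$z_e=(\|y_e\|^2+\varepsilon^2t_e^2)^{1/2}=t_e(\|x_e\|^2+\varepsilon^2)^{1/2},\qquad e\in E.$$
Then $0<z_e\le t_e$.

**Step 3: approximate balance across cuts.** For a set $Z$ of vertices, let $y^Z$ be the sum of the blocks $y_{ab}$ with exactly one of $a,b$ in $Z$.

The element $\sum_{a\in Z}P_a-\sum_{a\notin Z}P_a$ of $\mathcal K$ fixes $y-y^Z$. It therefore fixes the gradient of $\psi$ there, so $(\nabla\psi(y-y^Z))^Z=0$. By (11),
$$\|(\nabla\psi(y))^Z-2y^Z\|\le\|y^Z\|.\tag{17}$$

Let $\Sigma_{\rm out}$ and $\Sigma_{\rm in}$ be the sums of $z_e^2$ over the arrows of $E$ leaving and entering $Z$, respectively. Split $y^Z=y^{\rm out}+y^{\rm in}$ in the same way. Stationarity of (16) in the direction $1_Z$ says that
$$0=2(\Sigma_{\rm out}-\Sigma_{\rm in})+\big\langle(\nabla\psi(y))^Z-2y^Z,\ y^{\rm out}-y^{\rm in}\big\rangle.$$
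By (17), the last term has absolute value at most $\|y^Z\|^2\le\Sigma_{\rm out}+\Sigma_{\rm in}$. Hence
$$\Sigma_{\rm in}\le3\Sigma_{\rm out}.\tag{18}$$

**Step 4: the cycle estimate.** Fix $ab\in E$. Let $\beta>0$ be the maximum, over simple directed paths in $E$ from $b$ to $a$, of the least value of $z_e$ on the path.

Together with $a\to b$, a maximising path forms a cycle, so it has at most $r-1$ arrows. Each of them has $t_e\ge z_e\ge\beta$, and their product is $1/t_{ab}$. Also $\beta\le1$, since $z_e^2\le2Q<1$. Thus
$$t_{ab}\le\beta^{1-r}.\tag{19}$$

Let $Z$ consist of $b$ and the vertices reachable from it along arrows of $E$ with $z_e>\beta$. Then $a\notin Z$, so $a\to b$ enters $Z$. Every arrow of $E$ leaving $Z$ has $z_e\le\beta$. By (18), $\Sigma_{\rm out}+\Sigma_{\rm in}\le4\ell^2\beta^2$. Together with (17), this gives
$$\varepsilon t_{ab}\le2\ell\beta,\qquad\|(\nabla\psi(y))_{ab}\|\le3\|y^Z\|\le6\ell\beta.\tag{20}$$
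Take the geometric mean of the bounds for $t_{ab}$ in (19) and (20), with weights $2/r$ and $1-2/r$. The result is
$$t_{ab}\,\beta\le(2\ell/\varepsilon)^{1-2/r}.\tag{21}$$

**Step 5: integration.** With $s$ held fixed, the derivatives of the objective in (16) with respect to $x_{ab}$, $x_{aa}$ and $\varepsilon$ are
$$t_{ab}(\nabla\psi(y))_{ab},\qquad(\nabla\psi(y))_{aa},\qquad2\varepsilon\sum_{e\in E}t_e^2 .$$
By (11), (20) and (21), all have norm at most $C\varepsilon^{2/r-1}$, where $C$ depends only on $\ell$.

So at each point $(x,\varepsilon)$, the continuous function $Q$ is touched from above by a smooth function whose gradient there has norm at most $C\varepsilon^{2/r-1}$. This bounds the upper Dini derivatives of $Q$ in every direction. Integrating along segments gives
$$|Q(x,\varepsilon)-Q(\tilde x,\varepsilon)|\le C\varepsilon^{2/r-1}\|x-\tilde x\|,\qquad0\le Q(x,\varepsilon)-\varphi_0(x)\le C\varepsilon^{2/r}.$$
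Choosing $\varepsilon=\|x-\tilde x\|$ yields $|\varphi_0(x)-\varphi_0(\tilde x)|\le C\|x-\tilde x\|^{2/r}$. This proves Part 2.

### Part 3

Here $L^0=S$. Let $a_1\to\dots\to a_r\to a_{r+1}=a_1$ be a cycle, and choose unit vectors $u_i\in N_{a_ia_{i+1}}$. For small $\gamma>0$ and $|\tau|\le\gamma$, put
$$x_\tau=\gamma(u_1+\dots+u_{r-1})+\tau u_r,\qquad L(\tau)=S+x_\tau.$$
Suitable elements $e^s$ contract $x_0$ to $0$, so $\varphi(x_0)=0$ by (13). For $\tau\ne0$, some $e^s$ takes $x_\tau$ to
$$y=\lambda(u_1+\dots+u_{r-1}\pm u_r),\qquad\lambda=(\gamma^{r-1}|\tau|)^{1/r}.$$

We claim that $y$ has least norm in its $\mathcal H$-orbit. For symmetric $\zeta\in\mathfrak h$,
$$\langle D_\zeta y,y\rangle=\sum_jp_j\big(\operatorname{tr}(\zeta_jy_jy_j^*)-\operatorname{tr}(\zeta_0y_j^*y_j)\big).$$
Each block row and each block column of $y$ contains at most one nonzero block. So $y_jy_j^*$ and $y_j^*y_j$ are block diagonal, and only the diagonal blocks of $\zeta$ contribute. By Lemma 9 these are scalars $\mu_a$. Thus
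$$\langle D_\zeta y,y\rangle=\lambda^2\sum_i(\mu_{a_i}-\mu_{a_{i+1}})=0.$$
The function $\theta\mapsto\|e^{\theta\zeta}\cdot y\|^2$ is convex, so it is minimal at $0$. The claim follows by polar decomposition.

Now (13) gives $\varphi(x_\tau)\ge\frac r2(\gamma^{r-1}|\tau|)^{2/r}$. Since $\mathrm{BL}(L(\tau),p)=e^{-\varphi(x_\tau)/2}$, this proves Part 3.

For the last assertion of the theorem, recall that $S$ is extremisable and $r(S)=r(L^0)$. So $r_*$ is attained at an extremisable datum. Parts 1 and 2 give the stated regularity. Part 3, which holds for both signs of $\tau$, excludes both differentiability at $L(0)$ and any larger exponent. $\square$

### Proof of Corollary 4

For $L\in\mathcal F(p)$, the sets $J_a=\{j:H_j^a\ne0\}$ partition $\{1,\dots,m\}$, and $\sum_{j\in J_a}p_j=\dim H^a$. Hence $\ell\le k$ and $|J_a|>\dim H^a$.

For $a\ne b$, the domain of $d_{ab}$ has dimension $\dim H^a\dim H^b$, while its target has the larger dimension $|J_a|\dim H^b$. So $\Gamma(L)$ is complete, and $r(L)=\ell$ whenever $\ell\ge2$.

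It remains to attain $\ell=k$. Take a partition with $k$ parts. For each part $J$, put $d=\sum_{j\in J}p_j$, and choose $|J|$ linear forms on $\mathbb R^d$, any $d$ of which are independent. A subspace $V$ with $0<\dim V<d$ is annihilated by at most $d-\dim V$ of them. Since all $p_j<1$, we get $\sum_{j\in J}p_j\dim L_jV>\dim V$. So this datum is simple, and the direct sum over the parts has $\ell=k$. Theorem 3 now applies.

For $p_j=n/m$, the admissible parts are those whose size is divisible by $m/\gcd(n,m)$. Hence $k=\gcd(n,m)$. $\square$
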